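\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TL}{\dot{\mathbf{F}}^{\alpha}_{p,q}}
\newcommand{\SP}{\mathcal{S}'(\mathbb{R}^d)/\mathcal{P}(\mathbb{R}^d)}
\newcommand{\Pe}[1]{\varphi^{\ast\ast}_{#1,\omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{m}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
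\newcommand{\HL}{M_{\rho_A}}

\title[Peetre-type maximal functions with arbitrary weights]
{Anisotropic Triebel-Lizorkin spaces and Peetre-type maximal functions with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines all weights for which the Peetre-type maximal function over a one-parameter dilation group characterizes an anisotropic Triebel-Lizorkin space $\TL$. The weight is an arbitrary non-negative function, the endpoints $p=\infty$ and $q=\infty$ are included, and the best constant is found up to factors independent of the weight. The criterion takes three different forms, according to whether $q\le p<\infty$, $p<q$ or $p=\infty$. It also implies the discrete maximal characterization, except for $q<p<\infty$, where this implication is shown to fail. For weights that decrease along the orbits of the dilation group, each of the two characterizations holds precisely when the local supremum of the weight belongs to $L^{\min\{p,q\}}$.
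\end{abstract}

\maketitle

\section{Introduction}

Consider a matrix $A=\exp(B)$, $B\in\R^{d\times d}$, that is expansive, so that its spectrum lies outside the closed unit disk. Write $b:=\det A>1$, $A^s:=\exp(sB)$ and $\varphi_s:=b^s\varphi(A^s\cdot)$ for $s\in\R$. A function $\varphi$ is called an \emph{analyzing vector} if
\begin{equation}\label{eq:analyzing}
 \widehat\varphi\in C_c^\infty(\R^d\setminus\{0\})
 \qquad\text{and}\qquad
 \sup_{j\in\Z}|\widehat\varphi((A^*)^j\xi)|>0,\quad \xi\neq0 .
\end{equation}
For $\alpha\in\R$, $p\in(0,\infty)$ and $q\in(0,\infty]$, the \emph{anisotropic Triebel-Lizorkin space} $\TL$ of Bownik and Ho \cite{BH} consists of those $f\in\SP$ for which
\[
 \|f\|_{\TL}:=\bigg\|\bigg(\sum_{j\in\Z}\big(b^{\alpha j}|f*\varphi_j|\big)^q\bigg)^{1/q}\bigg\|_{L^p}
\]
is finite. If $p=\infty$ and $q<\infty$, this quasi-norm and the two maximal quasi-norms below are replaced by their Carleson-type versions \cite{B07}; see Section~\ref{sub:TL}. Throughout, $r:=\min\{p,q\}<\infty$.

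By a \emph{weight} we mean any function $\omega:\R^d\to[0,\infty)$ that is not identically zero. It defines the Peetre-type maximal function
\[
 \Pe{s}f(x):=\sup_{z\in\R^d}\omega(A^sz)\,|f*\varphi_s(x+z)|,
\]
together with a continuous and a discrete maximal quasi-norm,
\[
 \|f\|_{\omega,\cc}:=\bigg\|\bigg(\int_\R\big(b^{\alpha s}\Pe{s}f\big)^q ds\bigg)^{1/q}\bigg\|_{L^p},
 \qquad
 \|f\|_{\omega,\dd}:=\bigg\|\bigg(\sum_{j\in\Z}\big(b^{\alpha j}\Pe{j}f\big)^q\bigg)^{1/q}\bigg\|_{L^p}.
\]
Koppensteiner, van Velthoven and Voigtlaender \cite[Theorem~1.1]{KVV1} proved that
\begin{equation}\label{eq:equiv}
 \|f\|_{\TL}\asymp\|f\|_{\omega,\cc}
 \qquad\text{and}\qquad
 \|f\|_{\TL}\asymp\|f\|_{\omega,\dd},\qquad f\in\SP,
\end{equation}
for the power weights $\omega=(1+\rho_A)^{-\beta}$ with $\beta>1/r$, where $\rho_A$ is the homogeneous quasi-norm of $A$. The case $p=\infty$ is treated in \cite{KVV2}. For isotropic dilations, such results go back to Peetre \cite{Peetre}; see also \cite{BPT,Rychkov,Ullrich}.

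The aim of this paper is to replace this sufficient condition on power weights by a necessary and sufficient condition on arbitrary weights.

\subsection{Continuous maximal characterizations}

Let $\Omega$ be the ellipsoid of measure one fixed in Section~\ref{sub:expansive}, and put $\Omega_s:=A^s\Omega$. In terms of the local supremum $\omega^*(x):=\sup_{y\in\Omega}\omega(x+y)$, define
\[
 [\omega]_{p,q}:=
 \begin{cases}
  \|\omega^*\|_{L^q}, & \text{if } q\le p<\infty,\\[2mm]
  \displaystyle\bigg\|\bigg(\int_0^1\omega^*(A^t\,\cdot)^q\,dt\bigg)^{1/q}\bigg\|_{L^p}, & \text{if } p<q\le\infty,\\[4mm]
  \displaystyle\|\omega^*\|_{L^q}+\bigg(\sum_{n=0}^\infty\ \sup_{z\notin\Omega_n}\omega(z)^q\bigg)^{1/q}, & \text{if } q<p=\infty .
 \end{cases}
\]
For $\nu\in\{\cc,\dd\}$, let $K_\nu(\omega)\in[0,\infty]$ be the best constant in $\|f\|_{\omega,\nu}\le K_\nu(\omega)\|f\|_{\TL}$. The main result reads as follows.

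\begin{theorem}\label{thm:main}
Let $A$ be expansive and exponential, let $\varphi$ be an analyzing vector, and let $\alpha\in\R$ and $p,q\in(0,\infty]$ with $\min\{p,q\}<\infty$. For any weight $\omega$, the following are equivalent:
\begin{enumerate}[(i)]
 \item $\|f\|_{\TL}\asymp\|f\|_{\omega,\cc}$ for all $f\in\SP$;
 \item $[\omega]_{p,q}<\infty$.
\end{enumerate}
Moreover, $K_\cc(\omega)\asymp[\omega]_{p,q}$, with implicit constants independent of $\omega$.
\end{theorem}

To our knowledge, Theorem~\ref{thm:main} is new also for $A=2I$. The closest earlier results concern isotropic dilations and special weights. Christ and Seeger \cite{CS} showed that $\beta>1/r$ is necessary in Peetre's discrete vector-valued inequality. Park \cite{Park} proved that translating a power weight by $z_0$ costs a factor $(\ln(e+\|z_0\|))^{|1/p-1/q|}$ in that inequality, and that this exponent is optimal. Indicator functions of centered balls correspond to the change of aperture in tent spaces, for which Auscher \cite{Auscher} found the sharp bounds. For $q=\infty$, general indicator functions correspond to the approach regions of Nagel and Stein \cite{NS}.

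The usual proof of \eqref{eq:equiv} dominates $\Pe{s}f$ by a Hardy-Littlewood maximal function, which requires a radial majorant of $\omega$. We use instead that integration in $s$ averages the weight along the orbits $t\mapsto A^tz$. For $q\le p<\infty$, the duality argument known from the $g_\lambda^*$-function \cite[Chapter~IV]{Stein70} and the method of rotations then lead to the maximal function along homogeneous curves of Stein and Wainger \cite{SW}. For $p<q$, we decompose into atoms as in Coifman, Meyer and Stein \cite{CMS}. The main point there is Lemma~\ref{lem:decay}: since orbits are connected, the contributions of the finer scales of an atom decay geometrically, whatever the weight.

\subsection{Discrete maximal characterizations}

Split a weight into the pieces $\omega_0:=\omega\one_{\Omega_1}$ and $\omega_l:=\omega\one_{\Omega_{2^l}\setminus\Omega_{2^{l-1}}}$, $l\ge1$, and write $\omega_l^*:=(\omega_l)^*$.

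\begin{theorem}\label{thm:discrete}
In the setting of Theorem~\ref{thm:main}, the second equivalence in \eqref{eq:equiv} holds if and only if $K_\dd(\omega)<\infty$. With constants independent of $\omega$, the following holds:
\begin{enumerate}[(i)]
 \item If $p\le q$ or $p=\infty$, then $K_\dd(\omega)\lesssim[\omega]_{p,q}$. Hence the two equivalences in \eqref{eq:equiv} hold simultaneously if and only if $[\omega]_{p,q}<\infty$.
 \item If $q<p\le\infty$ and $1/\sigma=1/q-1/p$, then
 \[
  \|\omega^*\|_{L^q}+\big\|\big(2^{l/\sigma}\|\omega_l^*\|_{L^\infty}\big)_{l}\big\|_{\ell^\sigma}
  \lesssim K_\dd(\omega)\lesssim
  \|\omega^*\|_{L^q}+\big\|\big(2^{l/\sigma}\|\omega_l^*\|_{L^p}\big)_{l}\big\|_{\ell^q}.
 \]
\end{enumerate}
\end{theorem}

The two bounds in (ii) coincide for $p=\infty$. For $q<p<\infty$ they show that the continuous characterization can hold while the discrete one fails (Example~\ref{ex:point}), but they leave a gap. For finite $p\ne q$, we do not obtain a description of all weights for which the discrete characterization alone holds. No gap remains if the weight decreases along orbits:

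\begin{corollary}\label{cor:monotone}
In the setting of Theorem~\ref{thm:main}, suppose that $\omega(A^tz)\le\omega(z)$ for all $t\ge0$ and $z\in\R^d$. Then $K_\cc(\omega)\asymp K_\dd(\omega)\asymp\|\omega^*\|_{L^r}$, and each equivalence in \eqref{eq:equiv} holds if and only if $\omega^*\in L^r(\R^d)$.
\end{corollary}

In particular, the range $\beta>1/r$ in \cite{KVV1} is optimal for every $A$, the best constants grow like $(\beta-1/r)^{-1/r}$ as $\beta\downarrow1/r$, and the critical weight $(1+\rho_A)^{-1/r}(\ln(e+\rho_A))^{-\tau}$ satisfies \eqref{eq:equiv} precisely for $\tau>1/r$. See Section~\ref{sec:criteria} for these and other examples.

\subsection{General notation}

Lebesgue measure is denoted by $\Leb$ and the Euclidean norm by $\|\cdot\|$. For $h\ge0$ and an open set $U$, we write $M_Uh(x):=\sup_{y\in U}h(x+y)$, so that $\omega^*=M_\Omega\omega$. Both $M_Uh$ and $(x,s)\mapsto\Pe{s}f(x)$ are lower semicontinuous, so $\omega$ need not be measurable. Implicit constants may depend on $A,B,\varphi,\alpha,p,q$, but not on $f$. Except in \eqref{eq:equiv}, Theorem~\ref{thm:main}(i) and where indicated, they do not depend on $\omega$ either.

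\section{Expansive matrices and Triebel-Lizorkin spaces}

This section fixes the geometric setting and reduces \eqref{eq:equiv} to the finiteness of $K_\nu(\omega)$.

\subsection{Expansive matrices}\label{sub:expansive}

Define a norm by $|x|^2:=c\int_0^\infty\|A^{-s}x\|^2\,ds$, where $c>0$ is chosen so that $\Omega:=\{x:|x|<1\}$ has measure one. Since $\frac{d}{dt}|A^tx|^2=c\|A^tx\|^2$, there is $\gamma>0$ with
\begin{equation}\label{eq:expand}
 |A^tx|\ge e^{\gamma t}|x|\qquad\text{and}\qquad e^{\gamma t}\Omega_s\subset\Omega_{s+t},\qquad t\ge0,\ s\in\R .
\end{equation}
In particular, $\Omega_s+\Omega\subset\Omega_{s+1}$ for large $s$. If $\Gamma\subset\R^d$ is connected and $x,x'\in\Gamma$, then
\begin{equation}\label{eq:tube}
 \Leb(\Gamma+\Omega)\ge|x-x'|/2 ,
\end{equation}
because $\Gamma$ contains points at each of the distances $0,2,4,\ldots\le|x-x'|$ from $x$, and the translates of $\Omega$ by these points are disjoint.

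The quasi-norm $\rho_A$ equals $b^n$ on $\Omega_{n+1}\setminus\Omega_n$, $n\in\Z$, and $\rho_A(0)=0$; see \cite{B03}. It grows at most polynomially and satisfies $\rho_A(x+y)\lesssim\rho_A(x)+\rho_A(y)$ and $\rho_A(A^sx)\asymp b^s\rho_A(x)$. The function $(1+\rho_A)^{-\beta}$ is integrable exactly for $\beta>1$. The maximal operator
\[
 \HL h(x):=\sup_{j\in\Z}\,b^j\int_{x+\Omega_{-j}}|h(y)|\,dy
\]
is bounded on $L^v(\R^d;\ell^w)$ for $v\in(1,\infty)$ and $w\in(1,\infty]$. This is the Fefferman-Stein inequality on a space of homogeneous type \cite[Theorem~1.2]{GLY}.

\subsection{Triebel-Lizorkin spaces}\label{sub:TL}

For a sequence $h=(h_j)_{j\in\Z}$ of non-negative measurable functions, let $\|h\|_{p,q}:=\|h\|_{L^p(\ell^q)}$ if $p<\infty$, and let
\[
 \|h\|_{\infty,q}:=\sup_{i\in\Z,\,y\in\R^d}\bigg(b^i\int_{y+\Omega_{-i}}\sum_{j\ge i}h_j(x)^q\,dx\bigg)^{1/q}.
\]
By \eqref{eq:expand}, replacing $\Omega_{-i}$ by a fixed larger multiple, or shifting the index $j$ by a fixed amount, changes these quasi-norms by bounded factors. We identify the symbols $\nu=\cc$ and $\nu=\dd$ with Lebesgue measure on $[0,1]$ and with the Dirac measure at $0$, respectively. In all cases, including $p=\infty$, the quasi-norms of the introduction are then
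\[
 \|f\|_{\TL}=\big\|(b^{\alpha j}|f*\varphi_j|)_j\big\|_{p,q},
 \qquad
 \|f\|_{\omega,\nu}=\Big\|\Big(\big\|b^{\alpha(j+t)}\Pe{j+t}f\big\|_{L^q(d\nu(t))}\Big)_j\Big\|_{p,q}.
\]

\subsection{Local estimates}

Fix $u\in(0,\min\{1,r\})$ and put
\[
 E_jh(x):=\int_{\R^d}h(x+A^{-j}z)\,(1+\rho_A(z))^{-3}\,dz .
\]
The next two lemmas are versions of standard facts; cf.\ \cite{Rychkov,Ullrich,KVV2}.

\begin{lemma}\label{lem:tails}
We have $\big\|\big((E_j[h_j^u])^{1/u}\big)_j\big\|_{p,q}\lesssim\|h\|_{p,q}$.
\end{lemma}

\begin{proof}
For $p<\infty$, use $E_j[h_j^u]\lesssim\HL[h_j^u]$ and the Fefferman-Stein inequality on $L^{p/u}(\ell^{q/u})$. Let $p=\infty$. H\"older's inequality gives $(E_j[h_j^u])^{q/u}\lesssim E_j[h_j^q]$. Given $z$, let $n\in\N_0$ be minimal with $z\in\Omega_n$. Then $\Omega_{-i}+A^{-j}z\subset2\Omega_{n-i}$ for $j\ge i$, so
\[
 b^i\int_{y+\Omega_{-i}}\sum_{j\ge i}h_j(x+A^{-j}z)^q\,dx\lesssim b^n\|h\|_{\infty,q}^q\lesssim(1+\rho_A(z))\|h\|_{\infty,q}^q .
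\]
Integrating against $(1+\rho_A(z))^{-3}\,dz$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\phi$ be an analyzing vector. There is $N\in\N$ such that
\[
 |f*\varphi_{j+t}(x+y)|^u\lesssim_\phi\sum_{|l|\le N}E_{j+l}\big[|f*\phi_{j+l+t'}|^u\big](x)
\]
for all $f\in\mathcal S'(\R^d)$, $j\in\Z$, $t,t'\in[0,1]$, $x\in\R^d$ and $y\in2\Omega_{-j}$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f\circ A^{-j}$, we may assume $j=0$. Let $\widehat\psi:=\overline{\widehat\phi}/\sum_{l\in\Z}|\widehat{\phi_l}|^2\in C_c^\infty(\R^d\setminus\{0\})$. Then $\sum_l\widehat{\phi_{l+t'}}\,\widehat{\psi_{l+t'}}=1$ away from the origin. Hence, for some $N$ independent of $t,t'$,
\[
 \varphi_t=\sum_{|l|\le N}\phi_{l+t'}*\kappa_{l,t,t'},\qquad \kappa_{l,t,t'}:=\psi_{l+t'}*\varphi_t ,
\]
and the functions $\kappa_{l,t,t'}$ form a bounded subset of $\mathcal S(\R^d)$. The Schwartz functions $F(z):=f*\phi_{l+t'}(x+z)\,\kappa_{l,t,t'}(y-z)$ have Fourier support in a fixed compact set, so Nikol'skii's inequality \cite[Section~1.3.2]{Triebel} gives $\|F\|_{L^1}\lesssim\|F\|_{L^u}$. It remains to note that $|\kappa_{l,t,t'}(y-z)|^u\lesssim b^l(1+\rho_A(A^lz))^{-3}$ for $y\in2\Omega$ and $|l|\le N$.
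\end{proof}

To a distribution $f$ we associate, for the rest of the paper, the functions
\[
 g_j:=\sup_{t\in[0,1]}b^{\alpha(j+t)}|f*\varphi_{j+t}|,\qquad G_j:=M_{\Omega_{-j}}g_j,\qquad G_j^+:=M_{\Omega_{-j}}G_j .
\]

\begin{proposition}\label{prop:basic}
We have $\|G\|_{p,q}\le\|G^+\|_{p,q}\lesssim\|f\|_{\TL}$. Moreover, $\|f\|_{\TL}\lesssim_\omega\|f\|_{\omega,\nu}$ for every weight $\omega$ and $\nu\in\{\cc,\dd\}$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:local}, with $\phi=\varphi$ and $t'=0$, and Lemma~\ref{lem:tails}. For the second, choose $z_0$ with $\omega(z_0)>0$. Then $\phi:=\varphi(\cdot+z_0)$ is an analyzing vector and $\omega(z_0)|f*\phi_s|\le\Pe{s}f$. Put $h_j:=\|b^{\alpha(j+t')}f*\phi_{j+t'}\|_{L^q(d\nu(t'))}$. Apply Lemma~\ref{lem:local} with $t=0$ and $y=0$, integrate with respect to $d\nu(t')$, and use Jensen's inequality. This gives $(b^{\alpha j}|f*\varphi_j|)^u\lesssim_{z_0}\sum_{|l|\le N}E_{j+l}[h_{j+l}^u]$. By Lemma~\ref{lem:tails}, $\|f\|_{\TL}\lesssim_{z_0}\|h\|_{p,q}\le\omega(z_0)^{-1}\|f\|_{\omega,\nu}$.
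\end{proof}

The choices made in the definition of $[\omega]_{p,q}$ are immaterial:

\begin{lemma}\label{lem:independent}
Let $R>0$ and let $I$ be a compact interval of positive length. Then $\|M_{R\Omega}\omega\|_{L^r}\asymp_R\|\omega^*\|_{L^r}$. If $p<q$, then
$\big\|\,\|M_{R\Omega}\omega(A^t\cdot)\|_{L^q(I,dt)}\big\|_{L^p}\asymp_{R,I}[\omega]_{p,q}$.
\end{lemma}

\begin{proof}
Given $R,R'>0$, the sets $R'\Omega_{-t}$, $t\in I$, are uniformly bounded, and the sets $R\Omega_{-t}$, $t\in I$, contain a common ball. So there is a finite set $F$ with $R'\Omega_{-t}\subset F+R\Omega_{-t}$ for all $t\in I$, whence $M_{R'\Omega}\omega(A^tx)\le\max_{y\in F}M_{R\Omega}\omega(A^t(x+y))$. This gives the independence of $R$ in both claims. Translating $I$ amounts to a linear change of the variable $x$, and any compact interval is covered by finitely many translates of $I$.
\end{proof}

\section{Maximal function estimates}\label{sec:upper}

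This section contains the upper bounds for $K_\nu(\omega)$. Since $\Leb(\Omega)=1$ and $\Omega_{-j-t}\subset\Omega_{-j}$, every function $h\ge0$ satisfies
\begin{equation}\label{eq:linearize}
 \sup_{z\in\R^d}\omega(z)\,h(x+A^{-j-t}z)\le\big\|\omega^*(z)\,M_{\Omega_{-j}}h(x+A^{-j-t}z)\big\|_{L^v(dz)}
\end{equation}
for $t\in[0,1]$ and $v\in(0,\infty]$. For a sequence $h=(h_j)_j$, define
\[
 T_\nu h(x):=\bigg(\sum_{j\in\Z}\int_{[0,1]}\int_{\R^d}\omega^*(z)^q\,h_j(x+A^{-j-t}z)^q\,dz\,d\nu(t)\bigg)^{1/q},
\]
with essential suprema if $q=\infty$. By \eqref{eq:linearize} and Fubini's theorem,
\begin{equation}\label{eq:T}
 \|f\|_{\omega,\nu}\le\|T_\nu G\|_{L^p}\quad(p<\infty),
 \qquad
 \|T_\nu h\|_{L^q}\le\|\omega^*\|_{L^q}\|h\|_{L^q(\ell^q)} .
\end{equation}
In particular, $K_\nu(\omega)\lesssim\|\omega^*\|_{L^q}$ for both $\nu$ if $p=q$.

\subsection{The case $q\le p<\infty$}

For $z\in\R^d$, consider the maximal function along the orbit of $z$,
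\[
 \mathcal M_zh(x):=\sup_{j\in\Z}\int_0^1|h(x-A^{-j-t}z)|\,dt .
\]
Its boundedness is due to Stein and Wainger \cite{SW}. As we need a bound that is uniform in $z$, a proof is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:orbit}
For $v\in(1,\infty]$, we have $\sup_{z\in\R^d}\|\mathcal M_zh\|_{L^v}\lesssim_v\|h\|_{L^v}$.
\end{lemma}

\begin{proposition}\label{prop:qp}
If $q\le p<\infty$, then $\|T_\cc G\|_{L^p}\lesssim\|\omega^*\|_{L^q}\|G\|_{p,q}$. Hence $K_\cc(\omega)\lesssim\|\omega^*\|_{L^q}$.
\end{proposition}

\begin{proof}
Let $v\in(1,\infty]$ be the exponent conjugate to $p/q$, and let $0\le h\in L^v$. The substitution $y=x+A^{-j-t}z$ gives
\begin{align*}
 \int_{\R^d}(T_\cc G)^q\,h\,dx
 &=\int_{\R^d}\omega^*(z)^q\int_{\R^d}\sum_{j\in\Z}G_j(y)^q\int_0^1h(y-A^{-j-t}z)\,dt\,dy\,dz\\
 &\le\|G\|_{p,q}^q\int_{\R^d}\omega^*(z)^q\,\|\mathcal M_zh\|_{L^v}\,dz .
\end{align*}
The first claim follows from Lemma~\ref{lem:orbit} and duality, and the second from \eqref{eq:T} and Proposition~\ref{prop:basic}.
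\end{proof}

\subsection{The case $p<q$}

For $j\in\N_0$, $t\in[0,1]$ and $y\in\R^d$, put
\[
 U_{j,t}(y):=\|\omega^*\|_{L^q(A^{j+t}(y+3\Omega))}.
\]
The following gain in $j$ is the central estimate.

\begin{lemma}\label{lem:decay}
Let $p<q\le\infty$. Then $\|\omega^*\|_{L^q}\lesssim[\omega]_{p,q}$, and there is $R>0$, independent of $\omega$, such that
\[
 \int_{|y|\ge R}\|U_{j,t}(y)\|_{L^q(d\nu(t))}^p\,dy\lesssim e^{-\gamma j(1-p/q)}\,[\omega]_{p,q}^p,\qquad j\in\N_0,\ \nu\in\{\cc,\dd\}.
\]
\end{lemma}

\begin{proof}
Let $C_0$ be a bound for the operator norms of $A^t$, $|t|\le1$, with respect to $|\cdot|$. Define
\[
 V(x):=\|\omega^*(A^tx)\|_{L^q([0,1],dt)},\qquad
 V^+(x):=\|M_{(1+C_0)\Omega}\,\omega(A^tx)\|_{L^q([-1,1],dt)} .
\]
By Lemma~\ref{lem:independent}, $\|V^+\|_{L^p}\lesssim[\omega]_{p,q}$. We proceed in three steps.

\medskip\noindent\textbf{Step 1.}
If $x'=A^\tau x+e$ with $\tau\in[0,1]$ and $e\in\Omega$, then $A^tx\in A^{t-\tau}x'+C_0\Omega$ for all $t\in[0,1]$. Therefore,
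\begin{equation}\label{eq:VV}
 V(x)\le V^+(x'),\qquad x'\in A^\tau x+\Omega,\quad\tau\in[0,1].
\end{equation}
Taking $\tau=0$ shows that $\|V\|_{L^\infty}$ and $\|V\|_{L^p}$ are at most $\|V^+\|_{L^p}$. Hence $\|\omega^*\|_{L^q}\asymp\|V\|_{L^q}\lesssim[\omega]_{p,q}$.

\medskip\noindent\textbf{Step 2.}
This step treats $\nu=\cc$. Let $|y|\ge R_1:=3+(e^\gamma-1)^{-1}$, and put $W:=A^j(y+3\Omega)$ and $W^+:=A^j(y+5\Omega)$. Let $x=A^jw\in W$. By \eqref{eq:expand}, $|Aw-w|\ge(e^\gamma-1)|w|\ge1$, so there is a smallest $\tau_0\in(0,1]$ with $|A^{\tau_0}w-w|=1$. The arc $\Gamma:=\{A^\tau x:0\le\tau\le\tau_0\}$ satisfies $\Gamma+\Omega\subset W^+$, and its endpoints are at distance $|A^j(A^{\tau_0}w-w)|\ge e^{\gamma j}$. By \eqref{eq:tube} and \eqref{eq:VV},
\[
 V(x)^p\le2e^{-\gamma j}\int_{W^+}(V^+)^p,\qquad x\in W.
\]
A change of variables and $V\le V^+$ now yield
\[
 \|U_{j,t}(y)\|_{L^q([0,1],dt)}^p\lesssim\|V\|_{L^q(W)}^p
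 \le\|V\|_{L^\infty(W)}^{p(1-p/q)}\bigg(\int_WV^p\bigg)^{p/q}
 \lesssim e^{-\gamma j(1-p/q)}\int_{W^+}(V^+)^p .
\]
A given point belongs to $W^+$ for a set of $y$ of measure at most $5^d$. Integrating over $|y|\ge R_1$ thus proves the claim for $\nu=\cc$ and any $R\ge R_1$.

\medskip\noindent\textbf{Step 3.}
Let $\nu=\dd$ and $R:=C_0R_1$. For $t\in[0,1]$, we have $U_{j,0}(A^ty)\le U_{j,t}(y)$, because $\Omega\subset\Omega_t$. Hence
\[
 \int_{|y|\ge R}U_{j,0}(y)^p\,dy\le b\int_{|y|\ge R_1}U_{j,t}(y)^p\,dy .
\]
Average over $t\in[0,1]$. Since $p<q$, Jensen's inequality and Step~2 complete the proof.
\end{proof}

\begin{lemma}\label{lem:atom}
Let $p<q\le\infty$, $\lambda>0$, $i\in\Z$ and $y_0\in\R^d$. Suppose that $h_j=0$ for $j<i$, that each $h_j$ vanishes outside $y_0+2\Omega_{-i}$, and that $\|h\|_{L^q(\ell^q)}\le\lambda b^{-i/q}$. Then $\|T_\nu h\|_{L^p}^p\lesssim[\omega]_{p,q}^p\,\lambda^pb^{-i}$.
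\end{lemma}

\begin{proof}
The sequence $h'_j:=\lambda^{-1}h_{j+i}(y_0+A^{-i}\cdot)$ satisfies $T_\nu h'=\lambda^{-1}(T_\nu h)(y_0+A^{-i}\cdot)$, so we may assume $i=0$, $y_0=0$ and $\lambda=1$. By Fubini's theorem and H\"older's inequality,
\[
 \|T_\nu h\|_{L^p}^p=\int_{\R^d}\|T_\nu h\|_{L^p(\Omega-y)}^p\,dy\le\int_{\R^d}\|T_\nu h\|_{L^q(\Omega-y)}^p\,dy .
\]
By \eqref{eq:T} and Lemma~\ref{lem:decay}, the region $|y|<R$ contributes $\lesssim\|\omega^*\|_{L^q}^p\lesssim[\omega]_{p,q}^p$. If $x\in\Omega-y$ and $h_j(x+A^{-j-t}z)\ne0$, then $z\in A^{j+t}(y+3\Omega)$. Integrating first in $x$, and using $\|h_j\|_{L^q}\le1$ and $\ell^p\hookrightarrow\ell^q$, we get
\[
 \|T_\nu h\|_{L^q(\Omega-y)}^p\le\sum_{j\ge0}\|U_{j,t}(y)\|_{L^q(d\nu(t))}^p .
\]
By Lemma~\ref{lem:decay}, the integral of the right-hand side over $|y|\ge R$ is $\lesssim[\omega]_{p,q}^p$.
\end{proof}

The passage from atoms to general functions follows the scheme of \cite{CMS}.

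\begin{proposition}\label{prop:pq}
If $p<q\le\infty$, then $K_\nu(\omega)\lesssim[\omega]_{p,q}$ for $\nu\in\{\cc,\dd\}$.
\end{proposition}

\begin{proof}
Let $f\in\TL$, $S:=\|(G_j^+)_j\|_{\ell^q}\in L^p$ and $O_n:=\{S>2^n\}$ for $n\in\Z$. Consider the pairs $(y,j)$ with $G_j(y)>0$, together with their balls $y+\Omega_{-j}$. On such a ball, $S\ge G_j^+\ge G_j(y)$. So there is a largest $n$ with $\Leb((y+\Omega_{-j})\cap O_n)>b^{-j}/2$, which we call the \emph{level} of the pair.

Fix $n$. As $\Leb(O_n)<\infty$, the scales $j$ occurring at level $n$ are bounded from below. Going through them in increasing order, select at each scale a maximal family of balls of level $n$ that are disjoint from each other and from the balls selected before. This gives countably many disjoint balls $B_{n,k}=y_k+\Omega_{-j_k}$ with $\sum_k\Leb(B_{n,k})\le2\Leb(O_n)$. Assign each pair $(y,j)$ of level $n$ to the first $k$ such that $j_k\le j$ and $B_{n,k}$ meets $y+\Omega_{-j}$; such a $k$ exists by maximality. Then
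\[
 y\in y_k+2\Omega_{-j_k}\qquad\text{and}\qquad y+\Omega_{-j}\subset y_k+3\Omega_{-j_k}.
\]
Let $G^{n,k}$ be the restriction of $G$ to the pairs assigned to $(n,k)$. If $q<\infty$, these pairs satisfy
\[
 G_j(y)^q\le2b^j\int_{(y+\Omega_{-j})\setminus O_{n+1}}(G_j^+)^q .
\]
Integrating in $y$ and summing in $j$ gives
\[
 \|G^{n,k}\|_{L^q(\ell^q)}^q\le2\int_{(y_k+3\Omega_{-j_k})\setminus O_{n+1}}S^q\lesssim2^{nq}\,\Leb(B_{n,k}).
\]
If $q=\infty$, then $G^{n,k}_j\le2^{n+1}$, since no ball of level $n$ is contained in $O_{n+1}$. In both cases, Lemma~\ref{lem:atom} applies with $\lambda\asymp2^n$. The pieces $G^{n,k}$ have disjoint supports and sum to $G$, so $T_\nu G=\|(T_\nu G^{n,k})_{n,k}\|_{\ell^q}$. Since $p<q$,
\[
 \|T_\nu G\|_{L^p}^p\le\sum_{n,k}\|T_\nu G^{n,k}\|_{L^p}^p
 \lesssim[\omega]_{p,q}^p\sum_{n\in\Z}2^{np}\,\Leb(O_n)\lesssim[\omega]_{p,q}^p\|G^+\|_{p,q}^p .
\]
Now use \eqref{eq:T} and Proposition~\ref{prop:basic}.
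\end{proof}

\subsection{The endpoint $p=\infty$ and discrete scales}

For a weight supported in $\Omega_L$, only $L$ consecutive scales at a time require a separate treatment. This idea, and its combination with the embedding $\ell^q\hookrightarrow\ell^p$, appear in Park's estimates for shifted operators \cite{Park}.

\begin{proposition}\label{prop:shell}
Let $q<p\le\infty$ and $1/\sigma=1/q-1/p$. If $\nu=\dd$ or $p=\infty$, then
\[
 K_\nu(\omega)^q\lesssim\|\omega^*\|_{L^q}^q+\sum_{l\ge0}2^{lq/\sigma}\|\omega_l^*\|_{L^p}^q .
\]
\end{proposition}

\begin{proof}
Since $\omega=\sup_l\omega_l$ and $p\ge q$, Minkowski's inequality gives $K_\nu(\omega)^q\le\sum_lK_\nu(\omega_l)^q$. The supports of the functions $\omega_l^*\le\omega^*$ have bounded overlap, so $\sum_l\|\omega_l^*\|_{L^q}^q\lesssim\|\omega^*\|_{L^q}^q$. It therefore suffices to show that
\begin{equation}\label{eq:shell}
 K_\nu(\omega)^q\lesssim\|\omega^*\|_{L^q}^q+L^{q/\sigma}\|\omega^*\|_{L^p}^q
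\end{equation}
whenever $\omega$ vanishes outside $\Omega_L$, $L\in\N$. In that case, $\omega^*$ vanishes outside $2\Omega_L$.

\medskip\noindent\textbf{Step 1.}
Let $p=\infty$, so that $\sigma=q$, and consider the average over a ball $y+\Omega_{-i}$ in the definition of $\|f\|_{\omega,\nu}^q$. As $G_j\ge g_j(x)$ on $x+\Omega_{-j}$, we have $g_j\le\|G\|_{\infty,q}$ everywhere. So the scales $i\le j<i+L$ contribute at most $L\|\omega^*\|_{L^\infty}^q\|G\|_{\infty,q}^q$. If $j\ge i+L$ and $z\in2\Omega_L$, then $A^{-j-t}z\in2\Omega_{-i}$. By \eqref{eq:linearize}, these scales contribute at most
\[
 \|\omega^*\|_{L^q}^q\,b^i\int_{y+3\Omega_{-i}}\sum_{j\ge i}G_j^q\lesssim\|\omega^*\|_{L^q}^q\|G\|_{\infty,q}^q .
\]

\medskip\noindent\textbf{Step 2.}
Let $p<\infty$ and $\nu=\dd$. The exponent conjugate to $p/q$ is $v:=\sigma/q\in(1,\infty)$. Let $h\ge0$ with $\|h\|_{L^v}\le1$, and put
\[
 P_j(x):=\sup_{z\in\R^d}\omega(z)\,G_j(x+A^{-j}z),\qquad H_j(x):=\sup_{i\le j}\,b^i\int_{x+\Omega_{-i}}h .
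\]
Since $b^{\alpha j}\Pe{j}f(x)\le P_j(x')$ for all $x'\in x+\Omega_{-j}$, averaging in $x'$ gives
\[
 \int\sum_j\big(b^{\alpha j}\Pe{j}f\big)^qh\le\sum_j\int P_j^qH_{j-L}+\sum_j\int P_j^q\,(H_j-H_{j-L})=:\Sigma_1+\Sigma_2 .
\]
If $z\in2\Omega_L$ and $i\le j-L$, then $\Omega_{-i}-A^{-j}z\subset3\Omega_{-i}$. Thus $H_{j-L}(y-A^{-j}z)\lesssim\HL h(y)$, and \eqref{eq:linearize} with exponent $q$ yields
\[
 \Sigma_1\lesssim\|\omega^*\|_{L^q}^q\int\sum_j(G_j^+)^q\,\HL h\lesssim\|\omega^*\|_{L^q}^q\|G^+\|_{p,q}^q .
\]
The sequence $H_j$ is non-decreasing and bounded by $\HL h$. By telescoping, $\sum_j(H_j-H_{j-L})^v\le L(\HL h)^v$. Moreover, \eqref{eq:linearize} with exponent $p$ gives $\|P_j\|_{L^p}\le\|\omega^*\|_{L^p}\|G_j^+\|_{L^p}$. By H\"older's inequality and $\ell^q\hookrightarrow\ell^p$,
\[
 \Sigma_2\lesssim L^{1/v}\bigg(\sum_j\|P_j\|_{L^p}^p\bigg)^{q/p}\le L^{q/\sigma}\|\omega^*\|_{L^p}^q\|G^+\|_{p,q}^q .
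\]
Take the supremum over $h$. In both steps, \eqref{eq:shell} now follows from Proposition~\ref{prop:basic}.
\end{proof}

\section{Necessary conditions}\label{sec:lower}

This section gives lower bounds for $K_\nu(\omega)$ and completes the proofs of the two theorems.

\subsection{Test functions}

All lower bounds come from the following construction.

\begin{lemma}\label{lem:test}
There exist $N\in\N$, $\eps\in(0,1)$ and $R_0>0$ with $\overline\Omega\subset(-R_0/2,R_0/2)^d$ and the following property. Let $R\ge R_0$ and let $J\subset N\Z$ be finite. For $j\in J$, let $a_j>0$, let $X_j\subset R\Z^d$ be finite, and put $S_j:=A^{-j}(X_j+\Omega)$. Then there is $f\in\mathcal S(\R^d)$ with
\begin{equation}\label{eq:testnorm}
 \|f\|_{\TL}\lesssim\big\|(a_j\one_{S_j})_{j\in J}\big\|_{p,q}
\end{equation}
and such that, for $j\in J$ and $t\in[0,\eps]$,
\begin{equation}\label{eq:testlow}
 b^{\alpha(j+t)}\Pe{j+t}f(x)\gtrsim a_j\,\omega(z)\qquad\text{whenever}\quad A^jx+A^{-t}z\in X_j+\eps\Omega .
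\end{equation}
The constants do not depend on $R$, $J$, $a_j$ or $X_j$. In particular,
\begin{equation}\label{eq:testlow2}
 b^{\alpha(j+t)}\Pe{j+t}f(x)\gtrsim a_j\,M_{\eps\Omega}\omega\big(A^t(k-A^jx)\big),\qquad k\in X_j,\ x\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta:=\overline{\varphi(-\cdot)}$, so that $c_0:=\eta*\varphi(0)>0$. Choose $N$ with $\eta*\varphi_s=0$ for $|s|\ge N-1$. Then choose $\eps$ small and $R_0$ large such that
\[
 |\eta*\varphi_t(y)|\ge\frac{c_0}2\quad\text{and}\quad\sum_{k\in R\Z^d\setminus\{0\}}|\eta*\varphi_t(y-k)|\le\frac{c_0}4,
 \qquad y\in\eps\Omega,\ t\in[0,\eps],\ R\ge R_0 .
\]
The function $f:=\sum_{j\in J}a_jb^{-\alpha j}\sum_{k\in X_j}\eta(A^j\cdot-k)$ satisfies
\[
 f*\varphi_s(y)=\sum_{j\in J}a_jb^{-\alpha j}\sum_{k\in X_j}(\eta*\varphi_{s-j})(A^jy-k).
\]
For $s=j+t$, only the term with index $j$ survives. Hence $b^{\alpha s}|f*\varphi_s|\gtrsim a_j$ on $A^{-j}(X_j+\eps\Omega)$, which is \eqref{eq:testlow}. Since $u\le1$ and the sets $k+\Omega$, $k\in X_j$, are disjoint, we also have for $i\in\Z$ that
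\[
 \big(b^{\alpha i}|f*\varphi_i(y)|\big)^u\lesssim\sum_{\substack{j\in J\\|j-i|<N}}a_j^u\sum_{k\in X_j}\big(1+\rho_A(A^jy-k)\big)^{-3}
 \lesssim\sum_{\substack{j\in J\\|j-i|<N}}E_j[a_j^u\one_{S_j}](y).
\]
Lemma~\ref{lem:tails} gives \eqref{eq:testnorm}.
\end{proof}

\subsection{Integrability}

For $p<q$, a single bump suffices. For $q\le p$, we superimpose many scales, each of which is sparsely occupied. This mechanism is due to Christ and Seeger \cite{CS}; here the occupied sets are made disjoint.

\begin{proposition}\label{prop:int}
\begin{enumerate}[(i)]
 \item If $p<q$, then $K_\cc(\omega)\gtrsim[\omega]_{p,q}$ and $K_\dd(\omega)\gtrsim\|\omega^*\|_{L^p}$.
 \item If $q\le p\le\infty$, then $K_\nu(\omega)\gtrsim\|\omega^*\|_{L^q}$ for $\nu\in\{\cc,\dd\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $J=\{0\}$, $X_0=\{0\}$ and $a_0=1$ in Lemma~\ref{lem:test}. By \eqref{eq:testlow2},
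\[
 K_\nu(\omega)\gtrsim\big\|\,\|M_{\eps\Omega}\omega(A^t\cdot)\|_{L^q([0,\eps],d\nu(t))}\big\|_{L^p},
\]
and Lemma~\ref{lem:independent} applies.

(ii) Let $R\ge R_0$ be an even integer, $Q:=(-R/2,R/2]^d$ and $L:=R^d/2$. We construct scales $j_1<\dots<j_L$ in $N\N$ and finite sets $X_{j_i}\subset R\Z^d$ such that the sets $C_i:=A^{-j_i}(X_{j_i}-Q)\supset S_{j_i}$ satisfy
\[
 C_i\subset D_i:=\Omega\setminus\bigcup_{n<i}\overline{S_{j_n}}\qquad\text{and}\qquad\Leb(C_i)\ge1/4 .
\]
Suppose this is done for all $n<i$. Then $\Leb(\overline{S_{j_n}})=R^{-d}\,\Leb(C_n)\le R^{-d}$, so $D_i$ is an open set of measure at least $1/2$. The cells $A^{-j}(k-Q)$, $k\in R\Z^d$, tile $\R^d$, and their diameter tends to zero as $j\to\infty$. For large $j=j_i$, the cells contained in $D_i$ therefore have total measure at least $1/4$. We let $X_{j_i}$ be the set of their indices.

Apply Lemma~\ref{lem:test} with all $a_j=1$. The sets $S_{j_i}$ are disjoint subsets of $\Omega$, so $\|f\|_{\TL}\lesssim1$. By H\"older's inequality if $p<\infty$, and by definition if $p=\infty$,
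\begin{equation}\label{eq:onball}
 \|f\|_{\omega,\nu}^q\ge\sum_{j\ge0}\int_{[0,\eps]}\int_\Omega\big(b^{\alpha(j+t)}\Pe{j+t}f(x)\big)^q\,dx\,d\nu(t).
\end{equation}
Use \eqref{eq:testlow2} on each cell of each $C_i$. Since $\sum_i\#X_{j_i}\,b^{-j_i}=R^{-d}\sum_i\Leb(C_i)\ge1/8$, this gives
\[
 K_\nu(\omega)^q\gtrsim\int_{[0,\eps]}\int_QM_{\eps\Omega}\omega(A^tz)^q\,dz\,d\nu(t).
\]
Let $R\to\infty$ and use Lemma~\ref{lem:independent}.
\end{proof}

\subsection{Decay at infinity}

Write $w_l:=\sup\omega_l=\|\omega_l^*\|_{L^\infty}$.

\begin{proposition}\label{prop:tail}
Let $q<p\le\infty$ and $1/\sigma=1/q-1/p$. If $\nu=\dd$ or $p=\infty$, then $\big(\sum_{l\ge0}2^lw_l^\sigma\big)^{1/\sigma}\lesssim K_\nu(\omega)$.
\end{proposition}

\begin{proof}
Assume $K_\nu(\omega)<\infty$. By Proposition~\ref{prop:int}, $w_l\le\|\omega^*\|_{L^q}\lesssim K_\nu(\omega)$. So it suffices to bound the sum over a finite set $\Lambda$ of indices $l\ge l_0$ with $w_l>0$, where $l_0$ is a large constant independent of $\omega$. Put $I:=\{0\}$ if $\nu=\dd$, and $I:=[0,\eps]$ if $\nu=\cc$.

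For $l\in\Lambda$, choose $z_l$ with $\omega_l(z_l)\ge w_l/2$. Let $n_l\in[2^{l-1},2^l)$ be the integer with $z_l\in\Omega_{n_l+1}\setminus\Omega_{n_l}$. The sets $J_l:=N\Z\cap[2^{l-3},2^{l-2})$ are disjoint, and $\#J_l\asymp2^l$. For $j\in J_l$, define
\[
 a_j:=w_l^{\sigma/p},\qquad X_j:=R_0\Z^d\cap\bigcup_{t\in I}\big(A^{-t}z_l+\tfrac12\Omega_j\big),
\]
and let $f$ be given by Lemma~\ref{lem:test}.

Let $j\in J_l$ and $t\in I$. As $l_0$ is large, $\Omega\subset\frac12\Omega_j$, and $A^{-t}z_l+\frac12\Omega_j$ contains $\gtrsim b^j$ points $k\in X_j$. The corresponding sets $A^{-j}(k-A^{-t}z_l+\eps\Omega)$ are disjoint subsets of $\Omega$ of total measure $\gtrsim1$. On them, \eqref{eq:testlow} applies with $z=z_l$. Since $(a_jw_l)^q=w_l^\sigma$, it follows from \eqref{eq:onball} that
\[
 \|f\|_{\omega,\nu}\gtrsim\bigg(\sum_{l\in\Lambda}2^lw_l^\sigma\bigg)^{1/q}.
\]
On the other hand, with $n:=n_l-j\in(2^{l-2},2^l)$, we have
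\[
 S_j\subset\bigcup_{t\in I}(A^{-j-t}z_l+\Omega)\subset\Omega_{n+2}\setminus\Omega_{n-2}.
\]
Each $n$ arises from at most two pairs $(l,j)$, so the sets $S_j$ have bounded overlap. If $p=\infty$, then $a_j=1$ and \eqref{eq:testnorm} gives $\|f\|_{\TL}\lesssim1$. If $p<\infty$, then $I=\{0\}$ and $\Leb(S_j)\le1$, so $\|f\|_{\TL}\lesssim(\sum_{l\in\Lambda}2^lw_l^\sigma)^{1/p}$. Dividing the two estimates proves the claim.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:discrete}]
By Proposition~\ref{prop:basic}, the equivalence $\|\cdot\|_{\TL}\asymp\|\cdot\|_{\omega,\nu}$ holds if and only if $K_\nu(\omega)<\infty$. So only the estimates for $K_\nu(\omega)$ need to be collected.

For $q\le p<\infty$, Propositions~\ref{prop:qp} and \ref{prop:int} give $K_\cc(\omega)\asymp[\omega]_{p,q}$, and \eqref{eq:T} gives $K_\dd(\omega)\lesssim[\omega]_{p,q}$ if $p=q$. For $p<q$, use Propositions~\ref{prop:pq} and \ref{prop:int}. Theorem~\ref{thm:discrete}(ii) follows from Propositions~\ref{prop:shell}, \ref{prop:int} and \ref{prop:tail}. For $p=\infty$, the same three results show that
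\[
 K_\nu(\omega)^q\asymp\|\omega^*\|_{L^q}^q+\sum_{l\ge0}2^lw_l^q,\qquad\nu\in\{\cc,\dd\}.
\]
The right-hand side is comparable to $[\omega]_{\infty,q}^q$. Indeed, $W_n:=\sup_{z\notin\Omega_n}\omega(z)$ satisfies $W_n^q\le\sum_{2^l>n}w_l^q$, while $w_l\le W_n$ for $l\ge2$ and $2^{l-2}<n\le2^{l-1}$, and $w_0,w_1\le\|\omega^*\|_{L^q}$.
\end{proof}

\begin{remark}
If $K_\nu(\omega)=\infty$, then $\|f\|_{\omega,\nu}=\infty$ for some $f\in\TL$. Indeed, convergence in $\TL$ implies pointwise convergence of $f*\varphi_s$, so the sets $\{f\in\TL:\|f\|_{\omega,\nu}\le n\}$ are closed by Fatou's lemma. If they covered the complete space $\TL$, then Baire's theorem would give $K_\nu(\omega)<\infty$.
\end{remark}

\section{Explicit criteria}\label{sec:criteria}

This section evaluates the conditions for concrete classes of weights.

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
Proposition~\ref{prop:int} gives $K_\nu(\omega)\gtrsim\|\omega^*\|_{L^r}$; for $p<q$, note that $[\omega]_{p,q}\gtrsim\|\omega^*\|_{L^p}$ by Jensen's inequality. We turn to the upper bounds.

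Let $p<q$. As $\Omega_{-t}\subset\Omega$, the assumption implies $\omega^*(A^tx)\le\omega^*(x)$ for $t\ge0$. Hence $K_\nu(\omega)\lesssim[\omega]_{p,q}\le\|\omega^*\|_{L^p}$.

Let $p=\infty$ and $z\notin\Omega_n$, $n\in\N_0$. Then $\omega\ge\omega(z)$ on the curve $\{A^{-t}z:t\ge0\}$, whose closure joins $z$ to the origin. By \eqref{eq:expand} and \eqref{eq:tube}, $\omega(z)^q\le2e^{-\gamma n}\|\omega^*\|_{L^q}^q$. Hence $K_\nu(\omega)\lesssim[\omega]_{\infty,q}\lesssim\|\omega^*\|_{L^q}$.

For $q\le p<\infty$, only $\nu=\dd$ remains. Put $\widetilde\omega:=\omega\circ A^{-1}$. Then $\omega(z)\le\widetilde\omega(A^tz)$ for $t\in[0,1]$, so
\[
 b^{\alpha j}\Pe{j}f(x)\le\sup_{z\in\R^d}\widetilde\omega(z)\,g_j(x+A^{-j-t}z),\qquad t\in[0,1].
\]
Average the $q$-th power over $t$, and apply \eqref{eq:linearize} and Proposition~\ref{prop:qp} to $\widetilde\omega$. Since $\widetilde\omega^*\le\omega^*\circ A^{-1}$, this gives $K_\dd(\omega)\lesssim\|\omega^*\|_{L^q}$.
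\end{proof}

\begin{example}
Let $\omega=\theta\circ\rho_A$ with $\theta:[0,\infty)\to[0,\infty)$ non-increasing and non-zero. Corollary~\ref{cor:monotone} applies, and $\omega\le\omega^*\le\theta(\rho_A/b)$ outside a bounded set. So each equivalence in \eqref{eq:equiv} holds if and only if $\int_0^\infty\theta(t)^r\,dt<\infty$. For $\theta(t)=(1+t)^{-\beta}$ with $1/r<\beta\le1+1/r$, we have $\|\omega^*\|_{L^r}^r\asymp\sum_{n\ge0}b^{n(1-\beta r)}\asymp(\beta-1/r)^{-1}$. This proves the claims made after Corollary~\ref{cor:monotone}.
\end{example}

\begin{example}
The Euclidean weight $(1+\|z\|)^{-\lambda}$, $\lambda\ge0$, is comparable to $(1+|z|)^{-\lambda}$, which decreases along orbits. It therefore satisfies \eqref{eq:equiv} if and only if $\lambda>d/r$, regardless of $A$. Dominating it by a power weight as in \cite{KVV1} would require $\lambda>\ln b/(r\ln\lambda_-)$, where $\lambda_-$ is the least modulus of an eigenvalue of $A$. This is more restrictive unless all eigenvalues have the same modulus.
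\end{example}

\begin{example}\label{ex:point}
For $\omega=\one_{\{z_0\}}$ with $|z_0|\ge2$, we have $\Pe{s}f(x)=|f*\varphi_s(x+A^{-s}z_0)|$, and Theorem~\ref{thm:main} gives
\[
 K_\cc(\omega)\asymp
 \begin{cases}
  1,&\text{if } q\le p<\infty,\\
  |z_0|^{1/p-1/q},&\text{if } p<q,\\
  (\ln|z_0|)^{1/q},&\text{if } p=\infty .
 \end{cases}
\]
For the middle case, note that $x\mapsto\int_0^1\one_{z_0+\Omega}(A^tx)\,dt$ has integral $\asymp1$, is $\lesssim|z_0|^{-1}$ by \eqref{eq:expand}, and vanishes outside a set of measure $\lesssim|z_0|$.

In contrast, for $q<p<\infty$, Theorem~\ref{thm:discrete} gives $K_\dd(\omega)\asymp(\ln|z_0|)^{1/q-1/p}$, in agreement with the isotropic result of \cite{Park}. Similarly, the weight $\omega=\sum_{l\ge1}l^{-2/q}\one_{\{z_l\}}$ with $z_l\in\Omega_{2^l}\setminus\Omega_{2^{l-1}}$ satisfies the first equivalence in \eqref{eq:equiv} for every $p\in(q,\infty)$, and the second for no such $p$.
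\end{example}

\appendix

\section{The maximal function along orbits}\label{app}

The following argument combines standard techniques, cf.\ \cite{SW,DR,Stein93}.

\begin{proof}[Proof of Lemma~\ref{lem:orbit}]
The case $v=\infty$ is trivial. By interpolation and density, it suffices to consider $v\in(1,2)$ and $0\le h\in C_c(\R^d)$.

\medskip\noindent\textbf{Step 1.}
Suppose that the orbit of $z$ spans $\R^d$; in this step, constants may depend on $z$. Let $\mu_j$ be the image of Lebesgue measure on $[0,1]$ under $t\mapsto A^{-j-t}z$, so that $\mathcal M_zh=\sup_jh*\mu_j$. Since $B$ is invertible, the vectors $Bz,\dots,B^dz$ form a basis. Thus, for $\xi\ne0$, the first $d$ derivatives of $t\mapsto\xi\cdot A^{-t}z$ have no common zero. Van der Corput's lemma \cite[Chapter~VIII]{Stein93} gives $|\widehat{\mu_0}(\xi)|\lesssim(1+\|\xi\|)^{-1/d}$.

Fix $\chi\in C_c^\infty(\Omega)$ with $\int\chi=1$, and put $\vartheta:=\chi-\chi_{-1}$ and $\kappa^n:=\mu_0*\vartheta_n$. Then $\mu_0=\mu_0*\chi+\sum_{n\ge1}\kappa^n$ weakly, so
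\[
 \mathcal M_zh\lesssim\HL h+\sum_{n\ge1}\mathcal T_nh,\qquad\mathcal T_nh:=\sup_{j\in\Z}|h*(\kappa^n)_j| .
\]
We have $|\widehat\vartheta(\xi)|\lesssim\min\{\|\xi\|,\|\xi\|^{-1}\}$. The sum on the left below is invariant under $\xi\mapsto A^*\xi$, so we may take $\xi$ in a fixed annulus and obtain
\[
 \sum_{j\in\Z}\big|\widehat{\kappa^n}((A^*)^j\xi)\big|^2\lesssim\sum_{i\in\Z}e^{-2\gamma\max\{0,i+n\}/d}\,e^{-2\gamma|i|}\lesssim e^{-\gamma n/d}.
\]
By Plancherel's theorem, $\|\mathcal T_n\|_{L^2\to L^2}\lesssim e^{-\gamma n/(2d)}$.

The kernels $\kappa^n$ are supported in a fixed set $C\Omega$, and $\|\kappa^n(\cdot-y)-\kappa^n\|_{L^1}\lesssim\min\{1,|A^ny|\}$. For $y\in\Omega_{-i}$, it follows that
\[
 \sum_{j\in\Z}\int_{\R^d\setminus(C+1)\Omega_{-i}}|(\kappa^n)_j(x-y)-(\kappa^n)_j(x)|\,dx\lesssim\sum_{j<i}\min\{1,|A^{n+j}y|\}\lesssim n .
\]
This is H\"ormander's condition for the balls $x+\Omega_{-i}$. By the vector-valued Calder\'on-Zygmund theorem \cite[Chapter~I, \S5 and \S6.4]{Stein93}, $\mathcal T_n$ is of weak type $(1,1)$ with constant $\lesssim n$. Marcinkiewicz interpolation shows that $\sum_n\|\mathcal T_n\|_{L^v\to L^v}<\infty$.

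\medskip\noindent\textbf{Step 2.}
Let $\mathcal V\subset\R^{d\times d}$ be the linear span of $\{A^s:s\in\R\}$. Left multiplication by $A^s$ is an expansive one-parameter group on $\mathcal V$, and the orbit of the identity matrix spans $\mathcal V$. By Step~1, the operator $\mathcal MF(X):=\sup_j\int_0^1|F(X-A^{-j-t})|\,dt$ has a finite norm $C_v$ on $L^v(\mathcal V)$.

Now let $z\in\R^d$ be arbitrary, and let $\mathcal M_z^J$ denote $\mathcal M_z$ with the supremum restricted to $|j|\le J$. Let $D_R$ be the ball of radius $R$ in $\mathcal V$ for the operator norm, and let $R_J$ exceed the norms of $A^s$ for $|s|\le J+1$. Put $F_x(X):=h(x+Xz)\one_{D_{R+R_J}}(X)$. Then $\mathcal M_z^Jh(x+Xz)\le\mathcal MF_x(X)$ for $X\in D_R$. Integrating the $v$-th power over $X\in D_R$ and $x\in\R^d$ gives
\[
 \Leb(D_R)\,\|\mathcal M_z^Jh\|_{L^v}^v\le C_v^v\,\Leb(D_{R+R_J})\,\|h\|_{L^v}^v .
\]
Letting $R\to\infty$ and then $J\to\infty$ yields $\|\mathcal M_zh\|_{L^v}\le C_v\|h\|_{L^v}$.
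\end{proof}

\end{document}
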